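\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\places}{\mathcal{P}}
\newcommand{\trans}{\mathcal{T}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\bad}{\mathcal{B}}
\newcommand{\reach}{\mathcal{R}}
\newcommand{\In}{\mathit{In}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\post}{\mathit{post}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\LKC}{\mathit{LKC}}
\newcommand{\Env}{\mathit{Env}}
\newcommand{\fire}[1]{\mathrel{|#1\rangle}}

\title{A Direct Proof for Synthesis in Distributed Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A controller that runs alongside several independent agents learns about them only by synchronizing with them. Finkbeiner and G\"olz modeled this situation by bounded Petri games with one system player. They showed that deciding these games is EXPTIME-complete in general, NP-complete for a fixed number of at least three environment players, and possible in polynomial time for at most two. Their proof passes through two games on finite graphs and three translations between strategies.

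We give a short, self-contained proof of the whole classification that needs no auxiliary game. The system player acts as if nothing had happened outside her causal past, and a single induction shows that the marking she assumes always lies in a winning invariant. The same characterization lets us obtain both lower bounds by simpler reductions.
\end{abstract}

\section{Introduction}

Reactive synthesis aims to derive a controller from a description of what it should achieve. In the classical formulation \cite{BL69}, the controller plays against one opponent and sees every move. If the environment consists of agents that run concurrently, this gives the controller too much information, since it can know about a move only after some chain of interactions has carried the news to it.

\emph{Petri games} \cite{FO17} make this precise. The players are the tokens of a Petri net, and the participants of a transition share their entire causal histories. Finkbeiner and G\"olz \cite{FG17} solved the case of one system player and arbitrarily many environment players, which they call \emph{synthesis in distributed environments}. The difficulty is that a solution computed on the graph of markings may depend on moves that the system player has not heard of.

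A small example shows how we deal with this. A controller is connected to two sensors. Each sensor takes a reading on its own and may report it later. Suppose that both have taken their readings and that the first one reports. The global state now contains two readings, of which the controller knows one. However, the same report could have arrived before the second sensor did anything, and then the global state would contain exactly what the controller knows. We let her assume that this is what happened. The assumption may be wrong, but the true state can be reached from the assumed one by moves of the environment alone. A decision that withstands all such moves is therefore correct in the true state as well.

\paragraph{Related work.}
The closest work is \cite{FG17}, whose theorem we reprove. It reduces the Petri game to a safety game on a finite graph. To get a strategy back, it introduces a second graph game, in which \emph{responsibility multisets} constrain the order of moves. It then builds a branching process while attaching sets of cuts to the nodes of a strategy tree, and proves that the constraint is neither too weak nor too strong.

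Several of our ingredients come from that paper. Commitments, which go back to \cite{FO17}, and last known cuts are used there. The observation in our Lemma~\ref{lem:lkc} occurs in its proof of safety. Our certificates describe the fixed point of its symbolic algorithm, and our strategy is the one it arrives at after all translations \cite[Appendix~C.1]{FG17}. Our treatment of two environment players also follows its reduction to 2SAT. The facts about occurrence nets that we need are classical \cite{NPW81,Eng91}, as is the use of the marking reached by a causal past \cite{McM92,Esp94}.

Adsul and Jain \cite{AJ25} solve related games on asynchronous automata with a central decision maker, extracting distributed strategies by means of special linearizations. The reordering of moves in Lemma~\ref{lem:lkc} is in the same spirit, although we never have to fix a linearization. Their model differs from ours, and we have not compared the arguments line by line. Translations between Petri games and control games on asynchronous automata are given in \cite{BFH19}. The complementary case of one environment player is solved in \cite{FO17,FGHO22}, while general control games with causal memory are undecidable \cite{Gim22}.

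\paragraph{Contributions.}
We prove the classification of \cite{FG17} in full, including arc weights and arbitrary sets of bad markings. For every fixed $k\ge 1$, deciding $k$-bounded Petri games with one system player and at most $e$ environment players has the following complexity:
\begin{center}
\begin{tabular}{lll}
\toprule
$e$ unrestricted & EXPTIME-complete & Theorems~\ref{thm:exp} and \ref{thm:exphard}\\
fixed $e\ge 3$ & NP-complete & Theorem~\ref{thm:np}\\
$e\le 2$ & in P & Theorem~\ref{thm:p}\\
\bottomrule
\end{tabular}
\end{center}
Our main contribution is the argument in Section~\ref{sec:back}. We define the strategy first and verify it in place. The key step is to apply Lemma~\ref{lem:lkc} to the marking just \emph{before} each system move, which yields an inductive invariant. This replaces both graph games, the responsibility multisets, the cuts attached to strategy trees and the appeal to memoryless determinacy. In addition, our EXPTIME-hardness reduction needs no gadget for evaluating formulas, and our NP-hardness reduction needs none for detecting inconsistent assignments.

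We use no result of \cite{FG17}. Apart from K\"onig's lemma, the only outside results are three standard facts of complexity theory, which are stated where they are needed.

\section{Petri nets}

We write $+$, $-$ and $\subseteq$ for the pointwise operations and order on multisets, and $\lambda[M]$ for the image of a multiset $M$ under a map $\lambda$, counted with multiplicities.

A \emph{Petri net} $\net=(\places,\trans,\mathcal F,\In)$ has disjoint sets of places and transitions, together called nodes, a multiset $\mathcal F$ of arcs between places and transitions, and an initial marking $\In$. A \emph{marking} is a finite multiset of places. The multisets of immediate predecessors and successors of a node $x$ are its \emph{precondition} $\pre(x)$ and \emph{postcondition} $\post(x)$. For transitions, both must be finite and nonempty. We sometimes specify a transition $t$ as $\pre(t)\to\post(t)$.

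A transition $t$ is \emph{enabled} in $M$ if $\pre(t)\subseteq M$. Firing it yields $M'=M-\pre(t)+\post(t)$, written $M\fire{t}M'$. The set of markings reachable from $\In$ is $\reach(\net)$. The net is \emph{$k$-bounded} if none of them has more than $k$ tokens on one place.

Write $x<y$ if a nonempty path of arcs leads from $x$ to $y$, and let $[x]$ be the set of transitions $u\le x$. Nodes $x$ and $y$ are \emph{in conflict} if two distinct transitions $u\in[x]$ and $u'\in[y]$ have intersecting preconditions. They are \emph{concurrent} if they are incomparable under $\le$ and not in conflict. A net is an \emph{occurrence net} if
\begin{itemize}
\item pre- and postconditions of transitions are sets;
\item each place has at most one incoming transition, and $\In$ is the set of places with none;
\item there is no infinite backward path, and no transition is in conflict with itself.
\end{itemize}

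A \emph{configuration} of an occurrence net is a finite set $K$ of transitions with pairwise disjoint preconditions such that $[u]\subseteq K$ for all $u\in K$. With $\pre(K)$ and $\post(K)$ denoting the unions over $K$, put
\[
\cut(K)=(\In\cup\post(K))\setminus\pre(K).
\]
The following facts are standard. For completeness, we prove them in Appendix~\ref{app}.

\begin{lemma}\label{lem:occ}
In every occurrence net:
\begin{enumerate}
\item[(a)] The sets $[x]$, for nodes $x$, and $[u]\setminus\{u\}$, for transitions $u$, are configurations.
\item[(b)] If $K\subseteq L$ are configurations, then firing the transitions of $L\setminus K$, once each and in a suitable order, leads from $\cut(K)$ to $\cut(L)$.
\item[(c)] The reachable markings are exactly the sets $\cut(K)$ for configurations $K$. Each of them consists of pairwise concurrent places.
\end{enumerate}
\end{lemma}

In particular, the precondition of a transition $u$ is pairwise concurrent, because it lies in $\cut([u]\setminus\{u\})$. The \emph{last known cut} of a place $s$ is
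\[
\LKC(s)=\cut([s]).
\]
It is a reachable marking that contains $s$.

An (initial) \emph{branching process} of $\net$ is an occurrence net together with a map $\lambda$ that labels its places and transitions with places and transitions of $\net$. The map must send the initial marking to $\In$ and satisfy $\lambda[\pre(u)]=\pre(\lambda(u))$ and $\lambda[\post(u)]=\post(\lambda(u))$ for all transitions $u$. Moreover, distinct transitions must differ in their label or in their precondition. Note that $C\fire{u}C'$ implies $\lambda[C]\fire{\lambda(u)}\lambda[C']$, so reachable markings are mapped to reachable markings.

\section{Petri games}

We use the definitions of \cite{FG17}. A \emph{Petri game} $\game$ consists of a finite net $\net$, a partition of its places into \emph{system} and \emph{environment places}, and a set $\bad$ of \emph{bad markings}. A transition is a \emph{system transition} if its precondition contains a system place, and \emph{purely environmental} otherwise. The places of a branching process inherit the type of their labels. We write $t$ and $M$ for transitions and markings of $\net$, and $u$ and $C$ for those of a branching process.

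A winning, deadlock-avoiding strategy, or \emph{winning strategy} for short, is a branching process of $\net$ with four properties.
\begin{description}
\item[justified refusal] Suppose that $S$ is a set of pairwise concurrent places with $\lambda[S]=\pre(t)$ and that no transition has label $t$ and precondition $S$. Then $S$ contains a system place $s$ such that no transition in $\post(s)$ has label $t$.
\item[safety] No reachable marking $C$ has $\lambda[C]\in\bad$.
\item[determinism] If a reachable marking $C$ contains a system place $s$, then $C$ enables at most one transition in $\post(s)$.
\item[deadlock avoidance] If $C$ is reachable and $\lambda[C]$ enables a transition, then so does $C$.
\end{description}
To \emph{decide} a game is to determine whether it has a winning strategy.

Throughout, $\game$ has \emph{one system player}: every reachable marking has exactly one token on the system places. Hence each reachable marking $C$ of a branching process contains exactly one system place, which we call $s_C$. The game has \emph{at most $e$ environment players} if no reachable marking has more than $e$ tokens on the environment places.

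For the upper bounds, we only assume that membership in $\bad$ can be tested in polynomial time. The lower bounds hold both when $\bad$ is listed explicitly and when it is given by a set of bad places, none of which may receive a token.

\section{Reduction to invariants over markings}

We first express the winning conditions in terms of $\net$ alone. A \emph{commitment} is a set $c$ of system transitions, namely those that the system player is willing to join. The number of ways in which $t$ can pick its input tokens from $M$ is
\[
n(t,M)=\prod_{p\in\places}\binom{M(p)}{\pre(t)(p)},
\]
which is positive exactly when $t$ is enabled. Call $M$ \emph{urgent} if it enables some transition but no purely environmental one. A commitment $c$ is \emph{admissible} in $M$ if
\[
M\notin\bad\qquad\text{and}\qquad\sum_{t\in c}n(t,M)\le 1,\ \text{ with equality if $M$ is urgent.}
\]

Let $\Env(M)$ be the set of markings reachable from $M$ by zero or more purely environmental transitions. For $W\subseteq\reach(\net)$, we say that $c$ \emph{secures $M$ with respect to $W$} if, for all $M'\in\Env(M)$,
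\begin{enumerate}
\item[(C1)] $c$ is admissible in $M'$, and
\item[(C2)] $t\in c$ and $M'\fire{t}M''$ imply $M''\in W$.
\end{enumerate}
A \emph{certificate} is a pair $(W,f)$, where $\In\in W\subseteq\reach(\net)$ and $f$ assigns to each $M\in W$ a commitment that secures $M$ with respect to $W$. We will show that $\game$ has a winning strategy iff it has a certificate.

Let $\gamma$ assign a commitment to every system place of a branching process. The process \emph{follows} $\gamma$ if, for all $t$ and all sets $S$ of pairwise concurrent places with $\lambda[S]=\pre(t)$,
\begin{equation}\tag{F}\label{eq:follow}
\begin{gathered}
\text{some transition has label $t$ and precondition $S$}\\
\iff\quad t\in\gamma(s)\text{ for every system place }s\in S.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:local}
Let $\beta$ be a branching process of $\net$.
\begin{enumerate}
\item[(a)] $\beta$ satisfies justified refusal iff it follows some $\gamma$.
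\item[(b)] Let $\beta$ follow $\gamma$ and let $C$ be reachable. The number of transitions with label $t$ enabled in $C$ is $n(t,\lambda[C])$ if $t$ is purely environmental or lies in $\gamma(s_C)$, and is $0$ otherwise.
\item[(c)] Let $\beta$ follow $\gamma$. Then $\beta$ is a winning strategy iff $\gamma(s_C)$ is admissible in $\lambda[C]$ for all reachable $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given justified refusal, let $\gamma(s)$ be the set of labels of $\post(s)$. The forward implication of \eqref{eq:follow} is then trivial, and the backward one is the contrapositive of justified refusal. Conversely, let $\beta$ follow $\gamma$. As preconditions are pairwise concurrent, every transition in $\post(s)$ has its label in $\gamma(s)$. If the transition for $S$ and $t$ is missing, \eqref{eq:follow} gives a system place $s\in S$ with $t\notin\gamma(s)$, and this place justifies the refusal.

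(b) There are $n(t,\lambda[C])$ sets $S\subseteq C$ with $\lambda[S]=\pre(t)$. Each is pairwise concurrent and is the precondition of at most one transition with label $t$. It contains a system place, necessarily $s_C$, iff $t$ is a system transition. Now apply \eqref{eq:follow}.

(c) Justified refusal holds by (a). By (b), $C$ enables exactly $\sum_{t\in\gamma(s_C)}n(t,\lambda[C])$ transitions in $\post(s_C)$. Determinism says that this number is at most $1$. Also by (b), $C$ enables a transition whenever $\lambda[C]$ enables a purely environmental one. So deadlock avoidance says that the number is positive when $\lambda[C]$ is urgent. Safety is the remaining condition $\lambda[C]\notin\bad$.
\end{proof}

\subsection{From strategies to certificates}

The markings that a winning strategy can reach form the required invariant.

\begin{theorem}\label{thm:forth}
If $\game$ has a winning strategy, it has a certificate.
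\end{theorem}

\begin{proof}
By Lemma~\ref{lem:local}(a), the strategy follows some $\gamma$. Let $W$ consist of all $\lambda[C]$ with $C$ reachable, so that $\In\in W$. For $M\in W$, pick any reachable $C$ with $\lambda[C]=M$ and put $f(M)=\gamma(s_C)$.

Let $M'\in\Env(M)$. By Lemma~\ref{lem:local}(b), the purely environmental transitions from $M$ to $M'$ lift to a firing sequence from $C$ to some $C'$ with $\lambda[C']=M'$. None of them consumes $s_C$, so $\gamma(s_{C'})=f(M)$. Now Lemma~\ref{lem:local}(c) at $C'$ gives (C1). By Lemma~\ref{lem:local}(b), each $t\in f(M)$ enabled in $M'$ lifts to a transition enabled in $C'$, which gives (C2).
\end{proof}

\subsection{From certificates to strategies}\label{sec:back}

The converse rests on one observation: whatever has happened without the knowledge of the system player was done by the environment alone.

\begin{lemma}\label{lem:lkc}
For every reachable marking $C$ of a branching process, $\lambda[C]\in\Env(\lambda[\LKC(s_C)])$.
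\end{lemma}

\begin{proof}
Write $C=\cut(K)$ and $s=s_C$. Since $s\in C$, we have $[s]\subseteq K$, and no transition of $K$ consumes $s$. By Lemma~\ref{lem:occ}(b), firing $K\setminus[s]$ leads from $\LKC(s)$ to $C$. The place $s$ stays marked throughout, so it is the only system place in each marking on the way. Hence none of the fired transitions consumes a system place.
\end{proof}

Let $(W,f)$ be a certificate, and extend $f$ by $f(M)=\emptyset$ for $M\notin W$. In a system place $s$, we let the system player commit to
\[
\gamma(s)=f(\lambda[\LKC(s)]).
\]
The usual unfolding construction yields a branching process $\beta$ that follows this rule. Begin with one place for each token of $\In$, and proceed in rounds. In each round, consider all $t$ and all sets $S$ of existing, pairwise concurrent places such that $\lambda[S]=\pre(t)$ and the right-hand side of \eqref{eq:follow} holds. Unless it already exists, add a transition with label $t$ and precondition $S$, whose postcondition consists of fresh places labeled by $\post(t)$. Let $\beta$ be the union of all rounds.

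A new node never lies below an old one. Thus concurrency between places and the value $\gamma(s)$ are fixed as soon as the places exist. A new transition is not in self-conflict, since the places of $S$ are pairwise concurrent and no earlier transition is in self-conflict. The other requirements on a branching process are immediate. Every finite set $S$ of places is present after some round, so $\beta$ follows $\gamma$.

\begin{theorem}\label{thm:back}
The branching process $\beta$ is a winning strategy.
\end{theorem}

\begin{proof}
We show by induction on the size of $[s]$ that
\begin{equation}\tag{I}\label{eq:inv}
\lambda[\LKC(s)]\in W\qquad\text{for every system place $s$ of $\beta$.}
\end{equation}
If $s$ is initial, then $\lambda[\LKC(s)]=\In\in W$. Otherwise, let $u$ be the incoming transition of $s$ and let $C=\cut([u]\setminus\{u\})$, so that $C\fire{u}\LKC(s)$. The transition $u$ consumes $s_C$, or else $\LKC(s)$ would contain two system places. Therefore $[s_C]\subsetneq[s]$, and $M=\lambda[\LKC(s_C)]$ lies in $W$ by induction. We now have
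\[
\lambda[C]\in\Env(M),\qquad \lambda(u)\in\gamma(s_C)=f(M),\qquad \lambda[C]\fire{\lambda(u)}\lambda[\LKC(s)],
\]
the first by Lemma~\ref{lem:lkc} and the second by \eqref{eq:follow}. So (C2) gives $\lambda[\LKC(s)]\in W$.

Now let $C$ be any reachable marking and let $M=\lambda[\LKC(s_C)]$. Then $M\in W$ by \eqref{eq:inv}, and $\lambda[C]\in\Env(M)$ by Lemma~\ref{lem:lkc}. By (C1), the commitment $\gamma(s_C)=f(M)$ is admissible in $\lambda[C]$. Lemma~\ref{lem:local}(c) completes the proof.
\end{proof}

By Theorems~\ref{thm:forth} and \ref{thm:back}, deciding $\game$ means deciding whether it has a certificate. For a bounded game, the table $f$ is also a finite description of a winning strategy. Branching processes play no further role.

\section{Games with one system player are EXPTIME-complete}

\begin{theorem}\label{thm:exp}
For every fixed $k\ge1$, $k$-bounded Petri games with one system player can be decided in exponential time, whatever the number of environment players.
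\end{theorem}

\begin{proof}
Start with $W=\reach(\net)$. As long as some $M\in W$ is secured by no commitment with respect to $W$, delete it. A commitment that secures $M$ with respect to a set also does so with respect to every superset. Hence no marking belonging to a certificate is ever deleted. Conversely, if $\In$ survives, the final $W$ and its securing commitments form a certificate.

With $r=|\reach(\net)|$, the procedure asks $O(r^2)$ times whether a marking can be secured. Trying all commitments answers this in time $2^{|\trans|}\cdot\mathrm{poly}(r,|\game|)$, and $r\le(k+1)^{|\places|}$.
\end{proof}

For the lower bound, we use the theorem of Chandra, Kozen and Stockmeyer \cite{CKS81} that every language in EXPTIME is decided by an alternating Turing machine in polynomial space.

\begin{theorem}\label{thm:exphard}
For every $k\ge1$, deciding $k$-bounded Petri games with one system player is EXPTIME-hard.
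\end{theorem}

\begin{proof}
Fix such a machine with one tape. On input $w$, it uses only the cells $1,\dots,m$, where $m$ is polynomial in $|w|$. By the usual normalizations, all computations halt, and every instantaneous description (ID) with an existential or universal state has a successor. Accepting and rejecting states have no instructions. The machine rejects in only one ID $z_{\mathrm{rej}}$, which it reaches after erasing the tape and returning to cell $1$. It accepts $w$ iff there is a set $Z$ of reachable IDs that contains the initial one and in which every member
\begin{equation}\tag{$*$}\label{eq:atm}
\begin{gathered}
\text{is accepting, or is existential with some successor in $Z$,}\\
\text{or is universal with all successors in $Z$.}
\end{gathered}
\end{equation}

The game has one system place $s$. Its environment places are $\mathit{head}_{q,i}$, $\mathit{cell}_{i,a}$ and $\mathit{mid}_{i,\delta}$ for states $q$, cells $i$, tape symbols $a$ and instructions $\delta$. An ID $z$ with state $q$, head position $i$ and tape $a_1\dots a_m$ is represented by
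\[
M_z=s+\mathit{head}_{q,i}+\sum_{j=1}^m\mathit{cell}_{j,a_j}.
\]
The initial marking represents the initial ID. The only bad marking is $M_{z_{\mathrm{rej}}}$; equivalently, its head place is the only bad place.

Consider an instruction $\delta$ that reads $a$ in state $q$, writes $b$, moves by $d$ and enters $q'$. For each cell $i$ with $1\le i+d\le m$, put $A=\mathit{head}_{q,i}+\mathit{cell}_{i,a}$ and $B=\mathit{head}_{q',i+d}+\mathit{cell}_{i,b}$, and add the transitions
\[
\begin{array}{ll}
s+A\to s+B & \text{if $q$ is existential,}\\[2pt]
A\to\mathit{mid}_{i,\delta}\quad\text{and}\quad s+\mathit{mid}_{i,\delta}\to s+B & \text{if $q$ is universal.}
\end{array}
\]
The game can be built in polynomial time. Its reachable markings are the $M_z$ for reachable $z$ and intermediate markings with one token on a $\mathit{mid}$ place. It is therefore $1$-bounded and has one system player.

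We determine when $M_z$ can be secured with respect to a set $W$.
\begin{itemize}
\item If $z$ is halting, nothing is enabled, and $M_z$ can be secured iff $z$ is accepting.
\item If $z$ is existential, then $\Env(M_z)=\{M_z\}$ and $M_z$ is urgent. A commitment must contain exactly one enabled transition. So $M_z$ can be secured iff $M_{z'}\in W$ for some successor $z'$.
\item If $z$ is universal, then $M_z$ enables no system transition, and $\Env(M_z)$ consists of $M_z$ and one intermediate marking per applicable instruction. Each of the latter is urgent and enables just one transition, which the commitment must contain. So $M_z$ can be secured iff $M_{z'}\in W$ for all successors $z'$.
\end{itemize}
This is condition \eqref{eq:atm}. Thus a certificate yields the set $Z=\{z\mid M_z\in W\}$, and a set $Z$ yields a certificate with $W=\{M_z\mid z\in Z\}$.
\end{proof}

\section{Sparse Petri games}

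With at most $e$ environment players, there are at most $(|\places|+1)^{e+1}$ reachable markings. For fixed $e$, the only expensive task that remains is to find a commitment.

Admissibility asks for exactly one enabled transition in each urgent marking. This suggests a reduction from \emph{positive one-in-three satisfiability}: given a finite set $X$ and a family of three-element subsets, is there a subset of $X$ that meets each of them in exactly one element? This problem is NP-complete \cite{Sch78}, \cite[problem LO4]{GJ79}.

\begin{theorem}\label{thm:np}
For every fixed $e\ge3$ and $k\ge1$, deciding $k$-bounded Petri games with one system player and at most $e$ environment players is NP-complete.
\end{theorem}

\begin{proof}
A certificate has polynomial size and can be checked in polynomial time.

For hardness, take system places $s,s'$, environment places $p_1,p_2,p_3$, and one more environment place for each $x\in X$. Let $\In=s+p_1+p_2+p_3$ and $\bad=\emptyset$. The transitions are
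\[
p_1+p_2+p_3\to x+y+z\quad\text{for each triple }\{x,y,z\},\qquad t_x\colon\ s+x\to s'+x\quad\text{for each }x\in X.
\]
The game is $1$-bounded and has three environment players. If exactly $e$ are wanted, add isolated marked places.

The reachable markings containing $s'$ enable nothing and are secured by $\emptyset$. A certificate therefore exists iff some commitment $c$ is admissible throughout $\Env(\In)$. The marking $\In$ imposes no constraint. The other members of $\Env(\In)$ are the urgent markings $s+x+y+z$, one per triple. Each demands that $c$ contain exactly one of $t_x,t_y,t_z$. This is the given instance.
\end{proof}

With two environment players, the constraints shrink to clauses with at most two literals. Their satisfiability can be decided, and a solution found, in linear time \cite{APT79}. The argument below is that of \cite{FG17}, restated for certificates.

\begin{theorem}\label{thm:p}
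Petri games with one system player and at most two environment players can be decided in polynomial time.
\end{theorem}

\begin{proof}
By the procedure of Theorem~\ref{thm:exp}, it suffices to decide in polynomial time whether $M$ can be secured with respect to $W$. If $\Env(M)$ contains a bad marking, it cannot. Otherwise, discard all system transitions that are enabled nowhere in $\Env(M)$, as they are irrelevant. Also discard every $t$ that, in some $M'\in\Env(M)$, has $n(t,M')>1$ or can fire to a marking outside $W$, as no securing commitment contains it.

We now seek a set of remaining system transitions of which each marking in $\Env(M)$ enables at most one, and each urgent marking exactly one. This condition depends only on preconditions, so we keep just one transition per precondition. If one of them consumes only the system token, it is enabled throughout $\Env(M)$ and is a solution by itself.

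Otherwise, each transition is \emph{short}, consuming two tokens, or \emph{long}, consuming three. A marking has at most two environment tokens and hence enables at most two short transitions. A long transition $t$ is enabled only in the marking $\pre(t)$. A solution therefore exists iff there is a set $c$ of short transitions such that, in $\Env(M)$,
\begin{itemize}
\item each marking enables at most one member of $c$, and
\item each urgent marking that enables no long transition enables at least one member of $c$.
\end{itemize}
Indeed, the short transitions of any solution form such a set. Conversely, given $c$, add the long transition of each urgent marking that enables no member of $c$; this affects no other marking. With one variable per short transition, the two conditions are polynomially many clauses with at most two literals.
\end{proof}

\section{Conclusions}

A Petri game with one system player has a winning strategy exactly when it has a certificate, and the complexity classification of Finkbeiner and G\"olz follows from this equivalence. The proof also shows what each hypothesis is for. Boundedness serves only to count markings: Theorems~\ref{thm:forth} and \ref{thm:back} hold without it, with possibly infinite certificates. The single system player is essential for Lemma~\ref{lem:lkc}. With a second one, the moves outside a player's causal past may include decisions of her teammate, and an invariant would have to account for these as well.

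\appendix
\section{Relating configurations and markings}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:occ}]
Every node has finitely many immediate predecessors and there is no infinite backward path, so $[x]$ is finite by K\"onig's lemma. It is clearly downward closed. If it is nonempty, it equals $[u]$ for a transition $u$, and its members have disjoint preconditions because $u$ is not in self-conflict. Removing the maximal element $u$ preserves these properties. This proves (a).

Let $K$ be a configuration and $u$ a transition. Since places have at most one incoming transition, $\pre(u)\subseteq\In\cup\post(K)$ holds iff $[u]\setminus\{u\}\subseteq K$. Hence $u$ is enabled in $\cut(K)$ iff $u\notin K$ and $K\cup\{u\}$ is a configuration. In that case, $\post(u)$ is disjoint from $\In\cup\post(K)$, which contains $\pre(K\cup\{u\})$. Therefore
\[
\cut(K)\fire{u}\cut(K\cup\{u\}).
\]
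Repeatedly adding a minimal element of $L\setminus K$ proves (b). As $\cut(\emptyset)=\In$, induction on firing sequences shows that every reachable marking has the form $\cut(K)$, and (b) gives the converse.

Finally, let $x,y\in\cut(K)$ be distinct. Both $[x]$ and $[y]$ lie in $K$, so $x$ and $y$ are not in conflict. If $x<y$, some transition of $[y]\subseteq K$ would consume $x$, contradicting $x\in\cut(K)$. By symmetry, $x$ and $y$ are concurrent, which completes (c).
\end{proof}

\end{document}
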